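# The coefficients of a matrix matroid class are degrees of maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér, Némethi and Rimányi proved that the coefficients of the equivariant class of a matrix matroid variety count point configurations meeting general linear spaces. We give a one-paragraph proof that uses no transversality theorem and no Schubert calculus. The same argument treats all Schur coefficients. The width and stabilization theorems for these classes then follow by linear algebra.

## 1. Introduction

We work over $\mathbb C$. Varieties are reduced but may be reducible. The group $G=GL_n\times(\mathbb C^*)^k$ acts on the space $V=(\mathbb C^n)^k$ of $n\times k$ matrices by $(g,t)\cdot M=gMt^{-1}$. Throughout, $Y\subset V$ is a closed $G$-invariant subvariety of pure codimension $l$. Its equivariant class
$$[Y]\in H_G^*(V)=\mathbb Z[c_1,\dots,c_n,d_1,\dots,d_k]$$
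is homogeneous of degree $l$, where $\deg c_i=i$ and $\deg d_j=1$.

The main example comes from a configuration $\mathcal C$ of $k$ vectors in $\mathbb C^n$. Let $X_{\mathcal C}$ be the set of matrices in which every set of columns has the same rank as in $\mathcal C$. Its closure $Y_{\mathcal C}$ is the *matrix matroid variety*. As in [FNR], we assume it is pure-dimensional.

**Theorem 1.** *Let $V_1,\dots,V_k\subset\mathbb C^n$ be general linear subspaces with $\dim V_j=q_j+1$, where $q_j\ge0$ and $\sum q_j=l$. Then*
$$N(Y;q)=\#\{([v_1],\dots,[v_k])\in \mathbb PV_1\times\dots\times\mathbb PV_k:(v_1,\dots,v_k)\in Y\}$$
*is finite, and the coefficient of $d_1^{q_1}\cdots d_k^{q_k}$ in $[Y]$ is $(-1)^lN(Y;q)$.*

For $Y=Y_{\mathcal C}$ this is the main theorem of Fehér, Némethi and Rimányi [FNR, Theorem 5.3]. Their Theorem 6.1 extends it to all coefficients in the Schur basis. We prove that extension as Theorem 2.

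### Earlier proofs

The proof in [FNR] works on $\mathrm{Gr}_n(\mathbb C^N)\times(\mathbb P^{N-1})^k$ for large $N$. It dualizes a bundle by a non-holomorphic classifying map and chooses a section subject to two transversality conditions. It then applies Giambelli's formula and the duality of Schubert classes.

The shortest earlier route to Theorem 1 that I know comes from the standard theory of multidegrees (see [MS, Chapter 8] and [CLM, §§3–4]). It has three steps:

1. Delete the matrices with a zero column, divide by the torus, and identify the image of $[Y]$ with the class of the quotient of $Y$ in $(\mathbb P^{n-1})^k$.
2. Use Kleiman's theorem [Kl] to make $\prod\mathbb PV_j$ transverse to this quotient.
3. Use the theorem that the cup product counts the points of a transverse intersection.

Nonnegativity of the Schur coefficients is also a case of a theorem of Pragacz and Weber [PW], proved with Schubert calculus and Fulton–Lazarsfeld positivity. A related proof by transversality is in [Ko].

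### What is new

The contribution is the proof. We write down one incidence variety and read off its class from the definition of $[Y]$. This class is the desired coefficient, up to sign, times the class of a horizontal slice, so one push-forward finishes the argument. None of the three steps above is needed: we form no quotient of $Y$ in $(\mathbb P^{n-1})^k$, prove no transversality, and use no intersection multiplicities.

The tools are classical. Incidence varieties of this kind begin the proof of Kleiman's theorem, and our point is that the rest of that theorem can be skipped. The only general-position fact that remains is that the degree of a map is the number of points in a general fibre.

Section 5 gives a further simplification. The width and stabilization theorems of [FNR] were proved using the stability theorem of [FR], equivariant localization and double Schur polynomials. The proof of the width bound in [BF] also uses [FR]. We deduce these theorems directly from the count.

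## 2. Two standard facts

On a smooth variety we identify cohomology with Borel–Moore homology. We use only the meaning of $[Y]$ and the meaning of push-forward.

**(A) The class.** Let $E$ be a rank $n$ vector bundle and $L_1,\dots,L_k$ line bundles on a smooth variety $B$. Each fibre of $W=\bigoplus_j\operatorname{Hom}(L_j,E)$ contains a copy of $Y$. These copies form a subvariety $Y_W\subset W$ with class
$$[Y]\big(c_i=c_i(E),\ d_j=c_1(L_j)\big)\in H^*(B)=H^*(W).$$
This is the definition of $[Y]$, pulled back from the classifying space. Explicitly, if $P\to B$ is the bundle of frames, then $[Y]$ pulls back to $[P\times Y]$, which is $[Y_W]$ in $H^*_G(P\times V)=H^*(W)$.

A surjection of vector bundles $W'\to W$ over $B$ is locally a projection. So the preimage of $Y_W$ in $W'$ is reduced, has pure codimension $l$, and has the same class in $H^*(B)$.

**(B) The degree.** Let $\mathcal A$ be a vector space, $B$ a smooth projective variety, and $\pi:\mathcal A\times B\to\mathcal A$ the projection. If $I\subset\mathcal A\times B$ is a closed subvariety of pure dimension $\dim\mathcal A$, then
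$$\pi_*[I]=N\,[\mathcal A],$$
where $N\ge0$ is the finite number of points in a general fibre of $I\to\mathcal A$.

Indeed, by the definition of push-forward, a dominant component contributes the degree of its function field extension, and any other component contributes zero [F, §§1.4, 19.1]. By the primitive element theorem, that degree is the number of points in a general fibre [H, Proposition 7.16]. Intersections of distinct components have smaller dimension, so they miss the general fibre.

## 3. Proof of Theorem 1

Let $B=\prod_j\mathbb P^{q_j}$, with hyperplane classes $h_j$ and tautological line bundles $\mathcal O_j(-1)$. Let $\mathcal A=\prod_j\operatorname{Hom}(\mathbb C^{q_j+1},\mathbb C^n)$ and
$$I=\{(A,[x_1],\dots,[x_k])\in\mathcal A\times B:(A_1x_1,\dots,A_kx_k)\in Y\}.$$
Restricting each $A_j$ to the line $\mathbb Cx_j$ maps the trivial bundle $\mathcal A\times B$ onto $W=\bigoplus_j\operatorname{Hom}(\mathcal O_j(-1),\mathbb C^n)$, and $I$ is the preimage of $Y_W$. By (A), $I$ has pure codimension $l=\dim B$, and its class is $[Y](c_i=0,\ d_j=-h_j)$. Since $h_j^{q_j+1}=0$, the only monomial of degree $l$ that survives is $\prod h_j^{q_j}$, the class of a point of $B$. So if $a$ is the coefficient of $\prod d_j^{q_j}$ in $[Y]$, then
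$$[I]=(-1)^la\,[\mathcal A\times\mathrm{pt}].$$
Push forward to $\mathcal A$. By (B), the fibre of $I$ over a general $A$ has $(-1)^la$ points. A general $A$ consists of injections onto general subspaces $V_j$, so this fibre is the set counted by $N(Y;q)$. ∎

## 4. All the coefficients

Write $c_i$ as the $i$-th elementary symmetric polynomial in $\gamma_1,\dots,\gamma_n$. For a partition $\mu=(\mu_1\ge\dots\ge\mu_n\ge0)$ put $m_i=i+\mu_{n+1-i}$, so that $m_1<\dots<m_n=n+\mu_1$. The Schur polynomials
$$s_\mu(\gamma)=\frac{\det(\gamma_i^{\,m_j-1})}{\prod_{u<i}(\gamma_i-\gamma_u)}$$
form a basis of $\mathbb Z[c_1,\dots,c_n]$. The polynomial $\Delta_\lambda=\det(c_{\lambda_i+j-i})$ of [FNR] equals $s_\mu$ when $\lambda$ is the transpose of $\mu$ [M, §I.3]. Expand
$$[Y]=\sum_{|\mu|+|q|=l}a_{\mu,q}\;s_\mu(\gamma)\prod_j(-d_j)^{q_j}.$$

Fix $\mu$ and $q$ with $|\mu|+|q|=l$. Using the standard inclusions $\mathbb C^1\subset\mathbb C^2\subset\cdots$, let
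$$F_\mu=\{0=S_0\subset S_1\subset\dots\subset S_n:\ \dim S_i=i,\ S_i\subset\mathbb C^{m_i}\}$$
be the flag variety of Kempf and Laksov [KL]. It is a tower of projective bundles $\mathbb P(\mathbb C^{m_i}/S_{i-1})$, so it is smooth, irreducible and projective of dimension $|\mu|$.

Put $B=F_\mu\times\prod_j\mathbb P^{q_j}$. Let $\mathcal A$ be the space of $k$-tuples of bilinear forms $A_j:\mathbb C^{m_n}\times\mathbb C^{q_j+1}\to\mathbb C$. Call $(S_\bullet,[x_1],\dots,[x_k])\in B$ a *solution* for $A$ if the matrix
$$\big(A_j(y_i,x_j)\big)_{i\le n,\ j\le k}$$
lies in $Y$, where $y_1,\dots,y_n$ is a basis of $S_n$. By $G$-invariance, the choices of basis and of representatives $x_j$ do not matter.

**Theorem 2.** *A general $A\in\mathcal A$ has exactly $a_{\mu,q}$ solutions. In particular, $a_{\mu,q}\ge0$.*

*Proof.* Restricting each $A_j$ to $S_n\times\mathbb Cx_j$ maps $\mathcal A\times B$ onto $W=\bigoplus_j\operatorname{Hom}(\mathcal O_j(-1),S_n^*)$. The preimage $I$ of $Y_W$ consists of the pairs $(A,\text{solution for }A)$. The Chern roots of $S_n^*$ are $\xi_i=-c_1(S_i/S_{i-1})$. Since $\dim B=l$, facts (A) and (B) show as before that the number of solutions is
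$$\int_B[Y](\gamma=\xi,\ d=-h)=\sum_{|\nu|=|\mu|}a_{\nu,q}\int_{F_\mu}s_\nu(\xi).$$

It remains to show that the last integral is $1$ for $\nu=\mu$ and $0$ otherwise. This is a special case of a formula of Darondeau and Pragacz [DP, §2], and we include its short proof.

Let $p_i$ be the $i$-th projective bundle in the tower. It has relative dimension $m_i-i$. The push-forwards of the powers of $\xi_i$ are the Segre classes of $\mathbb C^{m_i}/S_{i-1}$. These are the graded parts of $c(\mathbb C^{m_i}/S_{i-1})^{-1}=c(S_{i-1})$ [F, §§3.1–3.2]. Hence
$$p_{i*}(\xi_i^e)=c_{e-m_i+i}(S_{i-1})=\text{the coefficient of }z^{m_i-1}\text{ in }z^e\prod_{u<i}(z-\xi_u).$$
Apply this for $i=n,\dots,1$. It shows that $\int_{F_\mu}s_\nu(\xi)$ is the coefficient of $\prod_i z_i^{m_i-1}$ in
$$s_\nu(z)\prod_{u<i}(z_i-z_u)=\det\big(z_i^{\,j+\nu_{n+1-j}-1}\big).$$
Both sequences of exponents are strictly increasing, so this coefficient is $1$ if $\nu=\mu$ and $0$ otherwise. ∎

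**Where the solutions lie.** Let $B^\circ\subset B$ and $Y^\circ\subset Y$ be dense open subsets, with $Y^\circ$ invariant. Then:

> $(*)$ For general $A$, every solution lies in $B^\circ$ and has its matrix in $Y^\circ$.

Indeed, locally over $B$ the variety $I$ is a product of $B$, $Y$ and a vector space. The points violating $(*)$ therefore form a subset of dimension less than $\dim I=\dim\mathcal A$, which misses the general fibre.

**The formulation in [FNR].** The map $S_\bullet\mapsto S_n$ sends $F_\mu$ onto the Schubert variety
$$\Omega_\mu=\{S:\dim S=n,\ \dim(S\cap\mathbb C^{m_i})\ge i\text{ for all }i\}.$$
It is injective on the dense open set where $S_i=S_n\cap\mathbb C^{m_i}$ for all $i$. By $(*)$, we may therefore count the solutions on $\Omega_\mu\times\prod\mathbb P^{q_j}$ instead.

The sections of the bundle used in [FNR, §6] are $k$-tuples of bilinear forms on $\mathbb C^N\times\mathbb C^N$, and a general one restricts to a general $A$. So this count is their intersection number $\#(V_{\mathcal C}\cap S_{\lambda',\mathbf q'})$. This proves [FNR, Theorem 6.1].

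**The case $q_j\ge n$.** Here the subspace $V_j$ of Theorem 1 does not exist, but Theorem 2 still applies. Suppose that matrices with nonzero $j$-th column are dense in $Y$, as is assumed in [FNR]. Then $a_{\mu,q}=0$.

To see this, suppose a general $A$ has a solution. The map $\mathbb C^{q_j+1}\to S_n^*$ defined by $A_j$ kills some $w\ne0$, and by $(*)$ it does not kill $x_j$. Replacing $x_j$ by $x_j+tw$, $t\in\mathbb C$, gives infinitely many solutions, a contradiction.

## 5. Width and stabilization

This section is an application and is not needed for Theorems 1 and 2.

Let $\mathcal C$ be a configuration of $k$ vectors spanning $\mathbb C^r$, with $r\ge1$ and $Y_{\mathcal C}$ pure-dimensional. For $n\ge r$, regard $\mathcal C$ as a configuration in $\mathbb C^n$. Let $Y_n$ be its matrix matroid variety, and let $a^{(n)}_{\mu,q}$ be the coefficients of $[Y_n]$.

**Theorem 3.**

1. *If $\mu_1>k-r$, then $a^{(n)}_{\mu,q}=0$.*
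2. *If $n>r$ and $\mu_1<k-r$, then $a^{(n)}_{\mu,0}=0$.*
3. *If $n>r$ and $\mu_1=k-r$, then $a^{(n)}_{\mu,q}=a^{(n-1)}_{(\mu_2,\dots,\mu_n),q}$.*

*Proof.* Let $Z\subset\mathrm{Gr}_r(\mathbb C^k)$ be the closure of the set of row spaces of matrices in $X_{\mathcal C}$. It does not depend on $n$. The pairs $(R,M)$, where $R\in Z$ and all $n$ rows of $M$ lie in $R$, form a vector bundle of rank $nr$ over $Z$. The map $(R,M)\mapsto M$ is proper, and it takes a dense subset bijectively onto $X_{\mathcal C}$. Hence
$$Y_n=\{M:\text{the rows of $M$ lie in some }R\in Z\}.\tag{1}$$
It also follows that matrices of rank $r$ are dense in $Y_n$, that $Z$ is pure-dimensional (take $n=r$), and that $Y_n$ has pure codimension $n(k-r)-\dim Z$. In particular the degrees on the two sides of part 3 match, and we may assume throughout that $|\mu|+|q|=\operatorname{codim}Y_n$.

Take $A$ general. Given $x_1,\dots,x_k$, define
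$$\varphi:\mathbb C^{m_n}\to\mathbb C^k,\qquad \varphi(y)=(A_j(y,x_j))_j.$$
The matrix of a solution has row space $R=\varphi(S_n)$, and $R\in Z$ by $(*)$. By (1), replacing $S_n$ by any $n$-plane between $S_{n-1}$ and $\varphi^{-1}(R)$ again gives a solution. There are only finitely many solutions, so
$$S_n=\varphi^{-1}(R),\qquad\text{and hence}\qquad \mu_1=m_n-n=\operatorname{rank}\varphi-r.\tag{2}$$

Since $\operatorname{rank}\varphi\le k$, part 1 follows.

If $q=0$, then $\varphi$ is a general linear map, of rank $\min(n+\mu_1,k)$. For $n>r$, equation (2) then forces $\mu_1=k-r$. This proves part 2.

For part 3, we may assume that the restriction $A'$ of $A$ to $\mathbb C^{m_{n-1}}$ is also general. Forgetting $S_n$ maps $F_\mu$ to $F_{(\mu_2,\dots,\mu_n)}$. By (1), it sends solutions for $(Y_n,A)$ to solutions for $(Y_{n-1},A')$.

Conversely, a solution for $(Y_{n-1},A')$ has $R=\varphi(S_{n-1})\in Z$ by $(*)$. Its extensions to solutions for $(Y_n,A)$ are exactly the $n$-planes between $S_{n-1}$ and $\varphi^{-1}(R)$. One exists because
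$$\dim\varphi^{-1}(R)\ge m_n-(k-r)=n,$$
and it is unique by (2). So forgetting $S_n$ is a bijection on solutions. ∎

Part 1 gives the width bound [FNR, Theorem 7.4]. The polynomial $s_\mu$ has degree $\mu_1$ in $\gamma_n$, with leading coefficient $s_{(\mu_2,\dots,\mu_n)}(\gamma_1,\dots,\gamma_{n-1})$. So for $n>r$, parts 1 and 3 give
$$[Y_n]=\gamma_n^{k-r}\,[Y_{n-1}]+\text{terms of lower degree in }\gamma_n.$$
This is [FNR, Theorem 7.2], with its constant equal to $1$.

Finally, the three parts show that $[Y_n]|_{d=0}$ is obtained from $[Y_{n-1}]|_{d=0}$ by adding a first row of length $k-r$ to each partition $\mu$. This is the raising formula [FNR, Theorem 7.6].
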